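\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\bm}{{\boldsymbol{m}}}
\newcommand{\bn}{{\boldsymbol{n}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{Sharp regularity and exact Galerkin convergence rates for scattering by IFS attractors, and the loss of regularity at rough edges}
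\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sound-soft acoustic scattering in $\R^N$ by an arbitrary self-similar set $\Gamma$ of dimension $d>N-2$ satisfying the open set condition. Our first main result is the exact range of Besov spaces on which the associated first kind integral operator is invertible. This range is determined by the $L^p$ spectrum of harmonic measure. In particular, the optimal gain in Sobolev regularity over the energy space is $\eps=(D-N+2)/2$, where $D$ is the correlation dimension of harmonic measure. Our second main result is a rigidity theorem: the classical value $\eps=1/2$ is possible only if $\Gamma$ has a flat face and, for a planar screen in $\R^3$, only if the edge of the screen contains a line segment. Thus $\eps<1/2$ for the Koch snowflake screen. This follows from a theorem on general Ahlfors regular sets. Our third main result is that the piecewise-constant Galerkin method converges with order exactly $\eps$. These results answer a question of Caetano, Chandler-Wilde and Hewett. They also show that the maximal regularity conjectured for fractal screens fails for every screen of zero area in our class.
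\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we determine how smooth the solution of a fractal scattering problem is, and how fast its Galerkin approximations converge. Let $N=n+1\geq2$. By an \emph{attractor} we mean a compact set $\Gamma\subset\R^N$ of dimension $d>N-2$ generated by an iterated function system (IFS) of contracting similarities satisfying the open set condition (OSC). Examples include Cantor sets and dusts, Koch curves and snowflakes, and Sierpinski tetrahedra. If $\Gamma$ lies in $\Gamma_\infty:=\R^n\times\{0\}$ and $d=n$, we call it an \emph{$n$-attractor screen}, after \cite{CCH}. The field scattered by a sound-soft $\Gamma$ is the acoustic potential of a density $\phi\in H^{-1}(\R^N)$, supported in $\Gamma$, which solves a first kind integral equation with operator $A$ (see \cite{IE} and \S\ref{sec:shift}).

Error estimates for this equation depend on the extra regularity of $\phi$. For $n$-attractor screens, Caetano, Chandler-Wilde and Hewett \cite[Proposition 4.9]{CCH} obtain an unspecified gain $\eps\in(0,1/2]$, and in \cite[\S4.3]{CCH} they raise the problem of finding the best one. For an interval or a square it is $1/2$. For screens with $d<n$, the smoothness conjecture of \cite[\S4]{HBEM} predicts the largest gain that a distribution on $\Gamma$ can have, namely
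\[ t_d:=(d-N+2)/2. \]
For general attractors, \cite[Hypothesis 3.21]{IE} predicts the gain $t_{d'}$, where $d'$ is the Hausdorff dimension of the boundary of the unbounded component of $\Gamma^c$. The computations in \cite{HBEM} supported the conjecture, while those in \cite{IE} suggested that the hypothesis holds in some cases only.

\subsection{Our main results}

Let $\omega$ be the equilibrium probability measure of $\Gamma$, i.e.\ harmonic measure seen from infinity. For $1<p<\infty$ put
\begin{equation}\label{eq:defs}
S_p(r):=\sum_Q\omega(Q)^p,\qquad \tau(p):=\lim_{r\to0}\frac{\log S_p(r)}{\log r},\qquad \sigma(p):=2-N+\frac{N+\tau(p)}{p},
\end{equation}
the sum being over a grid of cubes of side $r$. We prove that the limit exists. The number $\tau(2)$ is the correlation dimension of $\omega$, and from now on
\begin{equation}\label{eq:eps}
\eps:=\sigma(2)-1=\frac{\tau(2)-N+2}{2}.
\end{equation}
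For every attractor, and every wavenumber at which the problem is well posed, the following hold.
\begin{itemize}
\item[(R1)] (Theorem \ref{thm:shift}): For $1<p,q<\infty$, $A$ is an isomorphism from the densities in $B^{s-2}_{p,q}(\R^N)$ onto the traces of $B^s_{p,q}(\R^N)$ if and only if $2-\sigma(p')<s<\sigma(p)$. For almost every incident plane wave, $\phi\in H^{t-1}(\R^N)$ if and only if $t<\eps$.
\item[(R2)] (Theorem \ref{thm:geom}(i),(ii)): We have $0<\eps\leq1/2$. If $\eps=1/2$ then $\Gamma$ contains an $(N-1)$-dimensional ball lying in a supporting hyperplane. If $\eps=1/2$ and $\Gamma$ is a planar screen in $\R^3$, then its edge contains a line segment.
\item[(R3)] (Theorem \ref{thm:geom}(iii)): We have $\eps<t_d$, unless $\Gamma$ is congruent to an $n$-attractor screen with $\eps=1/2$.
\item[(R4)] (Theorem \ref{thm:galerkin}): The error of the piecewise-constant Galerkin method with mesh width $h$, measured in the energy norm and maximised over incident directions, is $h^{\eps+o(1)}$. For almost every direction no order higher than $\eps$ is achieved.
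\end{itemize}
We assume no separation beyond the OSC, and no connectivity of $\Gamma^c$. The result (R2) comes from Theorem \ref{thm:rigid}, which needs no self-similarity. That theorem shows that the Green function of an Ahlfors regular set with no flat tangent falls short of $H^{3/2}$ regularity by a positive amount, and that the same is true for screens with rough edges.

\subsection{Methodology}

A subharmonic function vanishing on $\Gamma$ also vanishes on each small copy of $\Gamma$ inside $\Gamma$, so near that copy it is dominated by the copy's Green function. This makes the $L^p$ decay of the Green function $g$ submultiplicative across scales, with no need for a boundary Harnack principle. A dyadic expansion of the resolvent converts the decay into invertibility. For the converse statements in (R1) and (R4) we construct a finite sum of plane waves whose density dominates $\omega$.

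For (R2) we integrate $g$ against the positive measure $\Delta|\nabla g|$. The resulting inequality bounds the non-flatness accumulated over all scales above $r$ by the size of $g$ at the single scale $r$. Persistent non-flatness therefore forces a power loss. A screen is flat away from its edge, so there we use the tangential gradient instead. This vanishes on the interior of the screen, and the inequality then involves the edge alone.

\subsection{Related literature}

For Lipschitz domains the counterparts of (R1) are the theorems of Costabel \cite{Cos} and Jerison and Kenig \cite{JK}. For fractal boundaries, Nystr\"om \cite{Nys} studied the integrability of gradients of Green potentials. Barton, Mayboroda and Pacati \cite{BMP} recently obtained ranges of well-posedness for Besov data on Ahlfors regular boundaries, for general real coefficients and under connectivity assumptions. For the operator $A$, invertibility in some neighbourhood of the energy space, and the resulting upper bounds on the Galerkin error, are in \cite{HBEM,IE,CCH}; see \cite{Multi} for unions of attractors. To our knowledge neither the optimal exponent nor matching lower bounds were known.

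The spectrum of planar harmonic measure is studied in depth by Makarov \cite{Mak}. Submultiplicativity was used to prove existence of spectra of self-conformal measures by Peres and Solomyak \cite{PS}. The use of subharmonicity of $|\nabla g|$ or $\log|\nabla g|$ is classical: see Carleson \cite{Car}, Jones and Wolff \cite{JW}, and the monotonicity formulas of \cite{AM}. We do not regard the bound $\tau(2)\leq N-1$ as new. Our contribution in (R2) is the strict inequality in all dimensions, and its version for edges. For $N\geq3$ these cannot come from a general bound on the Hausdorff dimension of $\omega$, which may exceed $N-1$ \cite{Wol}; see \cite{BJ,CS} for recent upper bounds.

When $d<N-1$, (R3) is a weak form of the ``dimension drop'' of harmonic measure. It therefore follows from published work for various planar Cantor sets \cite{MV,Vol} and for some classes of Ahlfors regular sets \cite{Tol,CT}; see \cite{Azz} for $d\geq N-1$. It is false for general Ahlfors regular sets \cite{DJJ,CJT}. We need it for all attractors, and so include a direct proof.

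\subsection{Applications}
\begin{itemize}
\item[(A1)] Corollary \ref{cor:screen} identifies \eqref{eq:eps} as the exponent asked for in \cite[\S4.3]{CCH}. For the Koch snowflake, Gosper island, fudgeflake and twindragon screens, the boundary element method (BEM) of \cite{CCH} has order strictly below the classical $1/2$.
\item[(A2)] Corollary \ref{cor:conj} shows that the conjecture of \cite{HBEM} fails for every attractor in $\Gamma_\infty$ with $d<n$, and that \cite[Hypothesis 3.21]{IE} fails whenever $d'\neq N-1$.
\end{itemize}
We do not compute $\eps$ in closed form for these fractals, and the conditions in (R2) are necessary but not sufficient. Examples \ref{ex:small} and \ref{ex:half} show that $\eps$ can be arbitrarily small for a screen with a countable edge, and can equal $1/2$ for a screen with a fractal edge.

\subsection{Structure of the paper}
The spectrum is constructed in \S\ref{sec:spectrum}. We prove (R1) in \S\ref{sec:shift}, and (R2) and (R3) in \S\ref{sec:flat}, leaving the case $d<N-1$ of (R3) to Appendix \ref{sec:app}. The Galerkin method and the applications are treated in \S\ref{sec:gal}.

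\section{Attractors, Green functions, and the spectrum of harmonic measure}\label{sec:spectrum}

\subsection{Definitions and basic estimates}

Balls $B(x,r)$ are open, $E^{(r)}:=\{x:\dist(x,E)<r\}$, and $\|\cdot\|_p$ is the norm of $L^p(\R^N)$. Radii range over a bounded interval, and the constants in $\lesssim$ and $\asymp$ are independent of the radii, points and functions involved. We fix an even $\zeta\in C_0^\infty(B(0,1/2))$ with $\zeta\geq0$ and $\int\zeta=1$, and put $\zeta_r:=r^{-N}\zeta(\cdot/r)$.

A compact set $\Gamma$ is a \emph{$d$-set} if its normalised $d$-dimensional Hausdorff measure $\mu$ satisfies $\mu(B(x,r))\asymp r^d$ for $x\in\Gamma$. In this subsection $\Gamma$ is any compact $d$-set with $d>N-2$. Such a set satisfies the capacity density condition, and we use two standard consequences (see \cite{Anc} and \cite[Chapter 6]{HKM}). First, all its boundary points are regular for the Dirichlet problem. Second, there are $C,\gamma>0$, depending only on $N$, $d$ and the $d$-set constants, such that
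\begin{equation}\label{eq:holder}
\sup_{B(x,\theta r)}u\leq C\theta^\gamma\sup_{B(x,r)}u,\qquad x\in\Gamma,\quad 0<\theta\le1,
\end{equation}
whenever $u\geq0$ is continuous and subharmonic in $B(x,r)$ and vanishes on $\Gamma$. By \eqref{eq:holder} and interior estimates, bounded families of continuous functions that vanish on, and are harmonic off, enlarged copies of $\Gamma$ are locally equicontinuous.

Let $g$ be the Green function with pole at infinity, i.e.\ the energy of $\omega$ minus its Newtonian (for $N=2$, logarithmic) potential. Then $g\geq0$ is continuous, belongs to $H^1_{\rm loc}(\R^N)$, and satisfies $\Delta g=\omega$. It is positive exactly on the unbounded component of $\Gamma^c$. We set
\[ G_p(r):=\|g\|_{L^p(\Gamma^{(r)})}. \]

\begin{lem}\label{lem:green}
Let $1\leq p<\infty$. For $x\in\Gamma$ and $E\subset\Gamma$,
\begin{gather}
\sup_{B(x,r)}g\lesssim r^{2-N}\omega(B(x,4r)),\qquad \|g\|_{L^p(E^{(r/2)})}\lesssim r^2\|\zeta_r*\omega\|_{L^p(E^{(5r)})},\label{eq:local}\\
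G_p(2r)\asymp G_p(r)\asymp r^2\|\zeta_r*\omega\|_p\asymp r^{2-N/p'}S_p(r)^{1/p}.\label{eq:global}
\end{gather}
\end{lem}
\begin{proof}
Let $z\in\Gamma\cap B(x,r)$. By subharmonicity, $\sup_{B(x,r)}g$ is at most $3^N$ times the mean of $g$ on $\partial B(z,3r)$. Since $g(z)=0$, Jensen's formula shows that this mean is a constant times $\int_0^{3r}\omega(B(z,t))t^{1-N}\rd t$. The $\mu$-average of $\omega(B(z,t))$ over these $z$ is $\lesssim(t/r)^d\omega(B(x,4r))$. As $d>N-2$, the first estimate follows.

For the second, note that $\omega(B(x,4r))\leq\int_{B(x,5r)}\zeta_r*\omega$, apply H\"older's inequality, and sum $p$th powers over a maximal $r/2$-separated subset of $E$.

For any finite measure, $S_p(2r)\asymp S_p(r)$ and $\|\zeta_r*\omega\|_p\asymp r^{-N/p'}S_p(r)^{1/p}$. Also $\zeta_r*\omega=(\Delta\zeta_r)*g$ vanishes off $\Gamma^{(r/2)}$, so $r^2\|\zeta_r*\omega\|_p\lesssim G_p(r)$. With \eqref{eq:local} this gives \eqref{eq:global}.
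\end{proof}

\subsection{Existence of the spectrum}

Now let $\Gamma$ be an attractor, scaled so that $\diam\Gamma=1$, with similarities $s_1,\dots,s_M$ of ratios $\rho_m\geq\rho_{\min}$. A word $\bm$ defines a composition $s_\bm$ of ratio $\rho_\bm$ and a \emph{cell} $\Gamma_\bm:=s_\bm(\Gamma)$. For $0<r\leq1$ let $L_r$ consist of the words with $\rho_\bm\leq r$ that have no proper prefix with this property. Then $\rho_{\min}r<\rho_\bm\leq r$ for $\bm\in L_r$.

We use the following standard facts \cite[Chapter 9]{Fal}. The set $\Gamma$ is a $d$-set. The measures $\mu|_{\Gamma_\bm}=\rho_\bm^d(s_\bm)_*\mu$, $\bm\in L_r$, sum to $\mu$. A ball of radius comparable to $r$ meets boundedly many cells of $L_r$. By Schief's theorem \cite{Sch} we may choose the bounded open set $O$ in the OSC to meet $\Gamma$. The sets $O_\bm:=s_\bm(O)$, $\bm\in L_r$, are disjoint, and since $\Gamma\subset\overline O$, the only cell of $L_r$ that meets $O_\bm$ is $\Gamma_\bm$.

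\begin{lem}\label{lem:compare}
Let $0<r,\theta\leq1$ and $1\le p<\infty$. If $w\geq0$ is continuous and subharmonic in $\Gamma^{(3r)}$ and vanishes on $\Gamma$, then
\[ \|w\|_{L^p(\Gamma^{(\theta r)})}\lesssim G_p(\theta)\,\|w\|_{L^p(\Gamma^{(3r)})}. \]
\end{lem}
\begin{proof}
For $\bm\in L_r$ choose $x_\bm\in\Gamma_\bm$ and let $B_\bm:=B(x_\bm,2r)\supset\Gamma_\bm^{(r)}$. By subharmonicity,
\[ M_\bm:=\sup_{B_\bm}w\lesssim r^{-N/p}\|w\|_{L^p(B(x_\bm,3r))}. \]
The sphere $s_\bm^{-1}(\partial B_\bm)$ has distance at least $1$ from the convex hull of $\Gamma$, so $g\circ s_\bm^{-1}\gtrsim1$ on $\partial B_\bm$. The maximum principle in $B_\bm\setminus\Gamma_\bm$ gives $w\lesssim M_\bm\,g\circ s_\bm^{-1}$ in $B_\bm$. Hence, using \eqref{eq:global},
\[ \int_{\Gamma_\bm^{(\theta r)}}w^p\lesssim M_\bm^p\rho_\bm^N\,G_p(\theta r/\rho_\bm)^p\lesssim G_p(\theta)^p\int_{B(x_\bm,3r)}w^p. \]
The last balls have bounded overlap, so we may sum over $\bm$.
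\end{proof}

\begin{thm}\label{thm:spectrum}
For $1<p<\infty$ the limit in \eqref{eq:defs} exists, and for every $a<\sigma(p)$,
\begin{equation}\label{eq:decay}
r^{\sigma(p)}\lesssim G_p(r)\lesssim r^a.
\end{equation}
Moreover $2/p<\sigma(p)<2$ and $0<\eps\leq t_d$.
\end{thm}
\begin{proof}
By \eqref{eq:global}, $G_1(r)\asymp r^2$, so \eqref{eq:holder} gives $G_p(r)^p\lesssim r^{2+\gamma(p-1)}$. The measure $\omega$ is supported in $\partial\Gamma$, which meets $O(r^{-d_0})$ grid cubes for some $d_0<N$. Indeed we can take $d_0=d$ if $d<N$, while for $d=N$ the boundary has Minkowski dimension less than $N$ by \cite[Proposition 2.5(v)]{CCH}. H\"older's inequality and \eqref{eq:global} then give $G_p(r)\gtrsim r^{2-(N-d_0)/p'}$.

Lemma \ref{lem:compare} with $w=g$ gives $G_p(\theta r)\leq CG_p(\theta)G_p(r)$. By Fekete's lemma, $\log G_p(r)/\log r$ has a limit as $r\to0$. By \eqref{eq:global}, $\tau(p)$ exists and this limit is $\sigma(p)$. Taking $j$th roots in $CG_p(r^j)\leq(CG_p(r))^j$ and letting $j\to\infty$ gives the lower bound in \eqref{eq:decay}. The bounds on $\sigma(p)$ and $\eps$ follow from the first paragraph.
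\end{proof}

\section{Invertibility of the integral operator in Besov spaces}\label{sec:shift}

\subsection{The integral equation}

Let $\Gamma$ be an attractor and let $k>0$. We assume that $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ on the union of the bounded components of $\Gamma^c$. This is no restriction for screens. Let $\cA$ denote convolution with the outgoing fundamental solution, so that $(\Delta+k^2)\cA\psi=-\psi$. For $s\in\R$ and $1<p,q<\infty$ let $\tB^s_{p,q}$ be the closure of $C_0^\infty(\Gamma^c)$ in $B^s_{p,q}=B^s_{p,q}(\R^N)$. The spaces of densities and of traces are
\[ X^s_{p,q}:=\{\psi\in B^{s-2}_{p,q}:\supp\psi\subset\Gamma\},\qquad Y^s_{p,q}:=B^s_{p,q}/\tB^s_{p,q}. \]
Writing $[F]$ for the class of $F$, we define the bounded operator
\[ A:X^s_{p,q}\to Y^s_{p,q},\qquad A\psi:=[\chi\cA\psi], \]
where $\chi\in C_0^\infty(\R^N)$ is any function equal to $1$ near $\Gamma$. Our pairings are bilinear.

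In the energy case $s=1$, $p=q=2$, the operator $A$ is invertible and is a compact perturbation of a coercive operator; see \cite[Lemma 3.3, Theorem 3.4]{IE}, and \cite[\S4]{CWS} for $N>3$. An incident field $u^i$ is a solution of the Helmholtz equation near $\Gamma$. Its density is the energy solution of $A\phi=-[\chi u^i]$, and its total field is $u^i+\cA\phi$. We write $\phi_\vartheta$ for the density of the plane wave $e^{ik\vartheta\cdot x}$, $|\vartheta|=1$.

\begin{thm}\label{thm:shift}
Let $s\in\R$ and $1<p,q<\infty$. Then $A:X^s_{p,q}\to Y^s_{p,q}$ is an isomorphism if and only if
\begin{equation}\label{eq:range}
2-\sigma(p')<s<\sigma(p).
\end{equation}
The density of every incident field lies in $X^s_{p,q}$ for all $s<\sigma(p)$. For almost every $\vartheta$, $\phi_\vartheta\notin X^{\sigma(p)}_{p,q}$.
\end{thm}

By Theorem \ref{thm:spectrum}, the interval \eqref{eq:range} contains $2/p$ and is contained in $(0,2)$.

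\subsection{Resolvent estimates and invertibility}

For $\lambda\geq1$ and $f\in L^1\cap L^\infty$, let $R_\lambda f\in H_0^1(\Gamma^c)$ solve $(\lambda^2-\Delta)w=f$ in $\Gamma^c$, extended by zero. The operator $R_\lambda$ has a symmetric non-negative kernel dominated by that of $(\lambda^2-\Delta)^{-1}$ on $\R^N$. In particular $\|R_\lambda\|_{p\to p}\leq\lambda^{-2}$. By boundary regularity, $R_\lambda f$ is continuous and vanishes on $\Gamma$. Let $P_j$, $j\geq0$, be Littlewood--Paley operators with even symbols, supported in $2^{j-1}\leq|\xi|\leq2^{j+1}$ for $j\geq1$.

\begin{lem}\label{lem:res}
Let $1<p<\infty$ and $0<a<\sigma(p)$. Then
\begin{align}
\|R_\lambda f\|_{L^p(\Gamma^{(r)})}&\lesssim(\lambda r)^a\lambda^{-2}\|f\|_p,&&0<r\leq1/\lambda,\label{eq:res1}\\
\|P_jR_{2^l}\|_{p\to p}&\lesssim4^{-l}\,2^{-a(j-l)_+},&&j,l\geq0.\label{eq:res2}
\end{align}
\end{lem}
\begin{proof}
\textbf{Step 1.} We show that $z:=R_\lambda1_{\Gamma^{(r)}}$ satisfies $z\lesssim r^2$. This function tends to zero at infinity and is subharmonic where $\dist(\cdot,\Gamma)>r$. So it attains its maximum $z_*$ within distance $r$ of some $x_0\in\Gamma$. Since $\Delta z\geq-1$ off $\Gamma$, the function
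\[ \Big(z(x)+\frac{|x-x_0|^2-(r/\theta)^2}{2N}\Big)_+ \]
is subharmonic in $B(x_0,r/\theta)$, where it vanishes on $\Gamma$ and is at most $z_*$. By \eqref{eq:holder}, $z_*\leq(r/\theta)^2+C\theta^\gamma z_*$. Fixing a small $\theta$ proves the claim. By Schur's test, $R_\lambda$ has norm $O(r^2)$ from $L^p(\Gamma^{(r)})$ to itself.

\textbf{Step 2.} Put $r_j:=2^jr$, and let $J$ be maximal with $r_J\leq1/\lambda$. Write $f=f_0+\dots+f_{J+1}$, where $f_0$ is the restriction of $f$ to $\Gamma^{(3r)}$ and, for $1\leq j\leq J$, $f_j$ is its restriction to $\Gamma^{(3r_j)}\setminus\Gamma^{(3r_{j-1})}$. Then
\[ \|R_\lambda f_j\|_{L^p(\Gamma^{(3r_j)})}\lesssim r_j^2\|f\|_p, \]
by Step 1 for $j\leq J$, and because $\lambda^{-1}<r_{J+1}$ for $j=J+1$. For $j\geq1$, $|R_\lambda f_j|$ is subharmonic in $\Gamma^{(3r_{j-1})}$. So Lemma \ref{lem:compare} and \eqref{eq:decay} give $\|R_\lambda f_j\|_{L^p(\Gamma^{(r)})}\lesssim2^{-ja}r_j^2\|f\|_p$ for all $j$. As $a<2$, summing gives \eqref{eq:res1}.

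\textbf{Step 3.} For \eqref{eq:res2} we may assume $j>l$. Put $r=2^{-j}$, $\lambda=2^l$ and $w=R_\lambda f$. Since $\hat\zeta>0$ on $|\xi|\leq2$, we have $\|P_jw\|_p\lesssim r^2\|\zeta_r*\Delta w\|_p$. On $\Gamma^{(r/2)}$ we write $\zeta_r*\Delta w=(\Delta\zeta_r)*w$, and elsewhere $\zeta_r*\Delta w=\zeta_r*(\lambda^2w-f)$. Thus $\|P_jw\|_p\lesssim\|w\|_{L^p(\Gamma^{(r)})}+r^2\|f\|_p$, and \eqref{eq:res1} applies.
\end{proof}

\begin{prop}\label{prop:iso}
If \eqref{eq:range} holds then $A:X^s_{p,q}\to Y^s_{p,q}$ is an isomorphism. For $F\in C_0^\infty(\R^N)$, $\phi:=A^{-1}[F]$ is the energy solution, and $F-\cA\phi$ is continuous and vanishes on $\Gamma$.
\end{prop}
\begin{proof}
\textbf{Step 1.} We show that $R:=R_1$ extends to a bounded map $B^{s-2}_{p,q}\to\tB^s_{p,q}$. Choose $a,b$ with $s<a<\sigma(p)$ and $2-s<b<\sigma(p')$. The resolvent identity gives
\[ R=\sum_{l\geq0}(R_{2^l}-R_{2^{l+1}})=3\sum_{l\geq0}4^lR_{2^l}R_{2^{l+1}}. \]
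Apply \eqref{eq:res2} to $P_jR_{2^l}$ and, with $(p',b)$ in place of $(p,a)$, to the transpose of $R_{2^{l+1}}P_i$. We obtain, for some $\delta>0$,
\[ 2^{js}2^{i(2-s)}\|P_jRP_i\|_{p\to p}\lesssim\sum_{l\geq0}2^{s(j-l)-a(j-l)_+}\,2^{(2-s)(i-l)-b(i-l)_+}\lesssim2^{-\delta|i-j|}. \]
Hence $R:B^{s-2}_{p,q}\to B^s_{p,q}$ is bounded. If $f\in C_0^\infty(\R^N)$ and $w=Rf$, then $\zeta_r*(w1_{\R^N\setminus\Gamma^{(r)}})\in\tB^s_{p,q}$. By \eqref{eq:res1}, this function differs from $\zeta_r*w$ by $O(r^{a-s})$ in $B^s_{p,q}$. Letting $r\to0$ shows that $w\in\tB^s_{p,q}$.

\textbf{Step 2.} We show that $A_0\psi:=[(1-\Delta)^{-1}\psi]$ is an isomorphism $X^s_{p,q}\to Y^s_{p,q}$. Given $F\in B^s_{p,q}$, put $f=(1-\Delta)F$ and $\psi=f-(1-\Delta)Rf$. By density $\psi$ is supported in $\Gamma$, and $A_0\psi=[F-Rf]=[F]$.

If $A_0\psi=0$, then $w:=(1-\Delta)^{-1}\psi\in\tB^s_{p,q}$, so by density $w=R(1-\Delta)w=R\psi$. Condition \eqref{eq:range} also holds for $(2-s,p')$. Therefore $Rf\in\tB^{2-s}_{p',q'}$ for $f\in C_0^\infty(\R^N)$, and $\langle R\psi,f\rangle=\langle\psi,Rf\rangle=0$. Hence $\psi=0$.

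\textbf{Step 3.} The operator $\chi(\cA-(1-\Delta)^{-1})$ gains four derivatives, so $A-A_0$ is compact and $A$ is Fredholm of index zero. It remains to show that its range is dense. Let $F\in C_0^\infty(\R^N)$, let $\phi$ be the energy solution of $A\phi=[F]$, and put $w:=\chi(F-\cA\phi)\in H^1_0(\Gamma^c)$. Then $\phi=f_0+(\Delta+k^2)w$ for some $f_0\in C_0^\infty(\R^N)$, so that
\[ w=R\big((1+k^2)w+f_0\big). \]
Finitely many applications of the kernel bound and Young's inequality show that $w$ is bounded. Hence $w$ is continuous, vanishes on $\Gamma$, and lies in $\tB^s_{p,q}$ by Step 1. Thus $\phi\in X^s_{p,q}$ and $A\phi=[F]$ in $Y^s_{p,q}$.
\end{proof}

\subsection{Plane waves and sharpness}

The next lemma transfers lower bounds from harmonic measure to the scattering problem.

\begin{lem}\label{lem:positive}
If $\Theta$ is a subset of the unit sphere that is not a null set, then some finite linear combination $\phi_*$ of the densities $\phi_\vartheta$, $\vartheta\in\Theta$, satisfies $\re\phi_*\geq\omega$.
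\end{lem}
\begin{proof}
Choose $a>0$ so small that $U:=\{g<2a\}$ is bounded and the first Dirichlet eigenvalue of $W:=\{0<g<2a\}$ exceeds $k^2$. This is possible because $|W|\to0$ as $a\to0$. Let $z\in H^1_0(W)$ solve $-(\Delta+k^2)z=k^2g$ in $W$. Then $z\geq0$, and $v_0:=g+z$ solves the Helmholtz equation in $U\setminus\Gamma$. In $U$ put $\phi_0:=-(\Delta+k^2)v_0$ and $u_0:=v_0-\cA\phi_0$. Then $u_0$ solves the Helmholtz equation in $U$, and is an incident field with density $\phi_0$ and total field $v_0$.

We now use the usual Runge argument. The compact set $L:=\{g\leq a\}$ has connected complement, by the maximum principle. Suppose a complex measure $\nu$ on $L$ annihilates the plane waves with directions in $\Theta$. By analyticity it annihilates all plane waves, so $\cA\nu$ has zero far field. By Rellich's lemma $\cA\nu$ is supported in $L$, whence $\int u_0\rd\nu=-\langle\cA\nu,(\Delta+k^2)u_0\rangle=0$. By the Hahn--Banach theorem, $u_0$ is a uniform limit on $L$ of combinations of these plane waves.

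The convergence holds with all derivatives near $\Gamma$. So the densities converge in $H^{-1}$, and the total fields converge to $v_0\geq a$ uniformly on $\{g=a\}$. Doubling one approximant, we obtain a combination, with density $\phi$ say, such that the real part $v$ of its total field exceeds $g$ on $\{g=a\}$.

By Proposition \ref{prop:iso} and the assumption on $k$, the function $w:=v-g$ is continuous and vanishes on $\{g=0\}$. In $\{0<g<a\}\subset W$ we have $-(\Delta+k^2)w=k^2g\geq0$. The maximum principle, valid below the first eigenvalue, gives $w\geq0$ on $L$. For $\delta>0$ we then have $\Delta(w-\delta)_+\geq-k^2v$ in $\{g<a\}$: off $\Gamma$ this is Kato's inequality, and near $\Gamma$ the left side vanishes. Letting $\delta\to0$ gives $-\re\phi=(\Delta+k^2)v\geq\omega$. Take $\phi_*=-\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
The positive statements are in Proposition \ref{prop:iso}. Since $\sigma(p)<2$ and $q<\infty$, every $\psi\in B^{\sigma(p)-2}_{p,q}$ satisfies $\|\zeta_r*\psi\|_p=o(r^{\sigma(p)-2})$. But by \eqref{eq:global} and \eqref{eq:decay}, the density in Lemma \ref{lem:positive} satisfies
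\[ \|\zeta_r*\phi_*\|_p\geq\|\zeta_r*\omega\|_p\gtrsim r^{\sigma(p)-2}. \]
So the directions for which $\phi_\vartheta\in X^{\sigma(p)}_{p,q}$ form a null set.

If $s\geq\sigma(p)$, a solution in $X^s_{p,q}$ with plane wave data would equal $\phi_\vartheta$, by uniqueness in $X^{2/p}_{p,q}$. Hence $A$ is not surjective. If $s\leq2-\sigma(p')$, the same argument applies to the transpose of $A$, which is $A:X^{2-s}_{p',q'}\to Y^{2-s}_{p',q'}$.
\end{proof}

\section{Flatness and the size of the regularity exponent}\label{sec:flat}

In this section we first prove a rigidity theorem for $d$-sets, and then specialise it to attractors.

\subsection{Rough boundaries and rough edges}

\begin{defn}[Tangents and faces]
A \emph{weak tangent} of a compact set $E\subset\R^m$ is a local Hausdorff limit of sets $(E-x_j)/r_j$, with $x_j\in E$ and $r_j\to0$. We say that $E$ has a \emph{flat tangent} if there are a weak tangent $K$, an open half-space $H$ and a ball $B$ centred on $\partial H$ such that
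\[ B\cap\partial H\subset K,\qquad B\cap H\cap K=\emptyset. \]
It has a \emph{half-space tangent} if these can be chosen with $K\cap B=B\setminus H$. It has a \emph{flat face} if it contains an $(m-1)$-dimensional ball lying in a supporting hyperplane of $E$.
\end{defn}

The \emph{edge} of a compact set $\Gamma\subset\Gamma_\infty$ is its boundary relative to $\Gamma_\infty$. We call $\Gamma$ \emph{exterior porous} if, for some $c>0$, every ball of radius $r\leq1$ centred on the edge contains an $n$-dimensional ball of radius $cr$ in $\Gamma_\infty\setminus\Gamma$.

\begin{thm}\label{thm:rigid}
Let $\Gamma\subset\R^N$ be a compact $d$-set with $d>N-2$. Suppose that either
\begin{enumerate}[(a)]
\item $\Sigma=\Gamma$; or
\item $\Gamma\subset\Gamma_\infty$ and $\Sigma$ is its edge.
\end{enumerate}
Then
\begin{equation}\label{eq:Z}
Z(r):=r^{-3}\int_{\Sigma^{(r)}}g^2\ \gtrsim\ 1.
\end{equation}
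Suppose further, in case (a), that $\Gamma$ has no flat tangent, and, in case (b), that $\Gamma$ is exterior porous and has no half-space tangent as a subset of $\R^n$. Then $Z(r)\gtrsim r^{-\eta}$ for some $\eta>0$.
\end{thm}

By \eqref{eq:global}, the last conclusion gives $S_2(r)\gtrsim r^{N-1-\eta}$ and $g\notin H_{\rm loc}^{(3-\eta)/2}(\R^N)$.

For the proof, let $\nabla_*$ denote the full gradient in case (a), and $(\partial_1,\dots,\partial_n)$ in case (b). Put $\Psi:=|\nabla_*g|$. Off $\Gamma$ this is the length of a vector of harmonic functions, and so is subharmonic. In case (b), $g$ is even in $x_N$. Near a point of $\Gamma\setminus\Sigma$, Schwarz reflection then gives $\Psi=|\nabla_*u|$ with $u$ harmonic and odd in $x_N$. Thus in both cases $\Psi$ is continuous and subharmonic on $\R^N\setminus\Sigma$, and vanishes on $\Gamma\setminus\Sigma$. We define a positive Radon measure on $\R^N\setminus\Sigma$ by
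\[ \beta:=g\,\Delta\Psi. \]

We shall twice use the following observation. If $u$ and $|\nabla_*u|$ are both harmonic on a connected open set, then on that set
\begin{equation}\label{eq:direction}
\nabla_*u=|\nabla_*u|\,e\quad\text{for a constant unit vector }e.
\end{equation}
Indeed, if $\nabla_*u$ is non-zero at some point, let $e$ be its direction there. Then $|\nabla_*u|-e\cdot\nabla_*u$ is a non-negative harmonic function with a zero.

\begin{lem}\label{lem:identity}
For $0<r\leq1$ we have $1\lesssim\beta(\R^N\setminus\Sigma^{(r)})\lesssim Z(2r)$.
\end{lem}
\begin{proof}
Let $\xi\in C_0^\infty(\R^N\setminus\Sigma)$. Near $\supp\xi$ the function $g$ is Lipschitz. Testing $\Delta\Psi$ with $\xi\,(\zeta_\delta*g)$ and letting $\delta\to0$ gives
\[ \int\xi\rd\beta=\int\xi\Psi\rd\omega+\int\Psi\,(2\nabla\xi\cdot\nabla g+g\Delta\xi)\rd x. \]
The first term on the right is zero, because $\Psi=0$ on $\Gamma\setminus\Sigma$. Choose $\xi\geq0$ to vanish on $\Sigma^{(r/2)}$ and to equal $1$ outside $\Sigma^{(r)}$, with $j$th derivatives $O(r^{-j})$, and cut it off at a large radius $T$. As $|\nabla g|=O(|x|^{1-N})$ and $g=O(\log|x|)$, the outer cut-off contributes $O(T^{-1}\log T)$. Letting $T\to\infty$ and using Caccioppoli's inequality for the subharmonic function $g$, we get
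\[ \beta(\R^N\setminus\Sigma^{(r)})\lesssim\int_{\Sigma^{(r)}}\big(r^{-1}|\nabla g|^2+r^{-3}g^2\big)\lesssim Z(2r). \]
For the lower bound, note that $\nabla g$ is asymptotic to a positive multiple of $x/|x|^N$. So \eqref{eq:direction} fails outside any large ball, and $\beta$ has positive mass there.
\end{proof}

\begin{lem}\label{lem:blowup}
Under the further assumptions of Theorem \ref{thm:rigid}, for every $\Lambda\geq1$ there is $\delta>0$ with the following property. If $x\in\Sigma$, $r\leq\delta$ and $\int_{B(x,4r)}g^2\leq\Lambda\int_{B(x,r)}g^2$, then
\[ \beta\big(B(x,2r)\setminus\Sigma^{(\delta r)}\big)\geq\delta r^{-3}\int_{B(x,r)}g^2. \]
\end{lem}
\begin{proof}
Otherwise there are counterexamples $x_j,r_j$ with $\delta_j\to0$. Let $u_j$ be the positive multiple of $g(x_j+r_j\,\cdot)$ with $\int_{B(0,1)}u_j^2=1$. These functions are uniformly bounded on $B(0,3)$. Along a subsequence, $(\Gamma-x_j)/r_j$ converges to a weak tangent $K\ni0$, and $u_j\to u$ uniformly on $B:=B(0,2)$. The limit is non-negative, not identically zero, zero on $K$, and harmonic off $K$.

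The two sides of the asserted inequality scale in the same way. So on each compact subset of $B\setminus K$ the mass of $u_j\Delta|\nabla_*u_j|$ is eventually at most $\delta_j$. Since gradients converge locally uniformly there, $|\nabla_*u|$ is harmonic on $\{u>0\}$. Hence \eqref{eq:direction} holds on each component $V$ of this set.

In case (a), $u$ is harmonic in $V$ and locally a function of one variable, so it equals an affine function $\ell$ there. Then $V$ is open and closed in the convex set $B\cap\{\ell>0\}$, and so equals it. As $u(0)=0$, the set $B\cap\partial V$ is a non-empty piece of a hyperplane. It lies in $K$ by the strong minimum principle. Thus $\Gamma$ has a flat tangent, a contradiction.

In case (b), porosity shows that $K$ omits a point of $B\cap\Gamma_\infty$. So $B\setminus K$ is connected, and equals $\{u>0\}$. By \eqref{eq:direction}, $u$ is a non-decreasing function of $x\cdot e$ on each slice $B\cap\{x_N=c\}$ with $c\neq0$. By continuity this also holds for $c=0$. The zero set $K\cap B$ is therefore $B\cap\Gamma_\infty\cap\{x\cdot e\leq a\}$ for some $0\leq a<2$. This gives a half-space tangent, again a contradiction.
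\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Lemma \ref{lem:identity} gives \eqref{eq:Z}. Under the further assumptions, cover $\Sigma^{(r/2)}$ by the balls $B(x,r)$, with $x$ in a maximal $r/2$-separated subset of $\Sigma$. For $r\le\delta$, either Lemma \ref{lem:blowup} applies to such a ball, or $\int_{B(x,r)}g^2<\Lambda^{-1}\int_{B(x,4r)}g^2$. By bounded overlap, with $C$ depending only on $N$,
\[ Z(r/2)\leq C\Lambda^{-1}Z(4r)+C\delta^{-1}\beta\big(\Sigma^{(2r)}\setminus\Sigma^{(\delta r)}\big). \]
Take $\Lambda=2C$, and decrease $\delta$ so that $\delta=2^{-m-1}$ for an integer $m\geq1$. Put $Z_j:=Z(2^{-j})$ and $T_J:=Z_0+\dots+Z_J$, and sum over $r=2^{-j}$, $m<j\leq J$. Each point lies in at most $m+2$ of the layers. So Lemma \ref{lem:identity} gives
\[ T_{J+1}\leq T_{m+1}+\tfrac12T_{J+1}+C'Z_{J+m}. \]
In view of \eqref{eq:Z}, it follows that $Z_{J+m}\geq cT_J$ for some $c>0$ and all $J>m$. Hence $T_{J+m}\geq(1+c)T_J$. Thus $T_J$ grows exponentially, and so does $Z_J$.
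\end{proof}

\subsection{Consequences for attractors}

\begin{lem}\label{lem:face}
If a self-similar set $E\subset\R^m$ satisfying the OSC has a flat tangent, then it has a flat face.
\end{lem}
\begin{proof}
Let $K=\lim(E-x_j)/r_j$, $H$ and $B=B(y,3\varrho)$ be as in the definition. Boundedly many cells of $L_{\varrho r_j}$ meet $x_j+r_jB(y,\varrho)$. Along a subsequence, their rescalings converge to finitely many similar copies of $E$, which lie in $K\cap B$ and cover $K\cap B(y,\varrho)$. One of these closed sets contains a relatively open piece of $\partial H$. It does not meet $H$, so it has a flat face.
\end{proof}

\begin{thm}\label{thm:geom}
Let $\Gamma\subset\R^N$ be an attractor.
\begin{enumerate}[(i)]
\item We have $0<\eps\leq1/2$, and if $\eps=1/2$ then $\Gamma$ has a flat face.
\item If $\Gamma$ is an $n$-attractor screen and $\eps=1/2$ then, as a subset of $\R^n$, $\Gamma$ has a half-space tangent and a flat face. In particular, for $n=2$ its edge contains a line segment.
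\item We have $\eps<t_d$, unless $\Gamma$ is congruent to an $n$-attractor screen and $\eps=1/2$.
\end{enumerate}
\end{thm}
\begin{proof}
In both cases of Theorem \ref{thm:rigid}, $r^3Z(r)\leq G_2(r)^2=r^{2+2\eps+o(1)}$. Moreover, $n$-attractor screens satisfy the OSC in $\R^n$ and are exterior porous, by \cite[Remark 2.2, Corollary 2.9]{CCH}. So (i) and (ii) follow from Theorems \ref{thm:spectrum} and \ref{thm:rigid} and Lemma \ref{lem:face}.

For (iii), recall that $\eps\leq t_d$. The inequality is strict for $d>N-1$ by (i), and for $d<N-1$ by Proposition \ref{prop:drop}. Suppose that $d=N-1$ and $\eps=t_d=1/2$. By (i), $\mu(P)>0$ for some hyperplane $P$. Along cells $\Gamma_\bm$ shrinking to a $\mu$-density point of $P$ we have $\mu(s_\bm^{-1}(P))\to1$. A limit of these hyperplanes has full measure, and so contains $\Gamma$.
\end{proof}

\section{Application to Galerkin methods and screen scattering}\label{sec:gal}

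\subsection{The exact order of convergence}

Let $\Gamma$ and $k$ be as in \S\ref{sec:shift}. For $0<h\leq1$ let $V_h\subset X^1_{2,2}$ be the span of the measures $\mu|_{\Gamma_\bm}$, $\bm\in L_h$. These spaces are nested. As in \cite{HBEM,IE,CCH}, the Galerkin approximation to the solution of $A\phi=[F]$ is the element $\phi_h\in V_h$ such that
\[ \langle\psi,\chi\cA\phi_h\rangle=\langle\psi,F\rangle,\qquad\psi\in V_h. \]
We write $e_\vartheta(h)$ for the error $\|\phi-\phi_h\|_{H^{-1}}$ when $\phi=\phi_\vartheta$.

\begin{thm}\label{thm:galerkin}
For all sufficiently small $h$ the Galerkin solution exists and is unique, and
\begin{equation}\label{eq:upper}
\|\phi-\phi_h\|_{H^{-1}}\lesssim h^t\|F\|_{H^{1+t}},\qquad0<t<\eps.
\end{equation}
Moreover
\[ \lim_{h\to0}\frac{\log\sup_\vartheta e_\vartheta(h)}{\log h}=\eps, \]
and for almost every $\vartheta$ there is no $t>\eps$ such that $e_\vartheta(h)=O(h^t)$.
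\end{thm}

We need a direct and an inverse estimate. Estimates of this kind are in \cite{HBEM,CCH} for disjoint attractors and $n$-attractors (see also \cite{Multi}). We give short proofs for all attractors. The second uses bubble functions, as in \cite[Appendix B]{HBEM}.

\begin{lem}\label{lem:approx}
If $0<t<1$ and $\psi\in X^{1+t}_{2,2}$, then $\dist_{H^{-1}}(\psi,V_h)\lesssim h^t\|\psi\|_{H^{t-1}}$. If $f\mu\in V_h$, then $\|f\|_{L^2(\mu)}\lesssim h^{-t_d}\|f\mu\|_{H^{-1}}$.
\end{lem}
\begin{proof}
By duality, the distance is the supremum of $|\langle\psi,w\rangle|$ over those $w$ in the unit ball of $H^1$ that annihilate $V_h$. Let $B$ be a ball of radius $2/\rho_{\min}$ centred on $\Gamma$. Since $\mu$ is a bounded functional on $H^1(B)$ of mass one, Poincar\'e's inequality holds on its kernel. Transporting this inequality by $s_\bm$ and summing over $L_h$ gives $\|w\|_{L^2(\Gamma^{(h)})}\lesssim h$. As $\zeta_h*\psi$ is supported in $\Gamma^{(h)}$,
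\[ |\langle\psi,w\rangle|\lesssim\|\psi-\zeta_h*\psi\|_{H^{-1}}+h\|\zeta_h*\psi\|_2\lesssim h^t\|\psi\|_{H^{t-1}}. \]

For the second estimate choose $b\in C_0^\infty(O)$ with $\int b\rd\mu=1$. If $f$ has the value $f_\bm$ on $\Gamma_\bm$, put $w:=\sum_{\bm\in L_h}\overline{f_\bm}\;b\circ s_\bm^{-1}$. The summands have disjoint supports, each meeting one cell. So $\langle f\mu,w\rangle=\|f\|_{L^2(\mu)}^2$ and $\|w\|_{H^1}^2\lesssim h^{N-2-d}\|f\|^2_{L^2(\mu)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galerkin}]
Solutions with smooth data are dense in $X^1_{2,2}$. By Proposition \ref{prop:iso} and Lemma \ref{lem:approx}, $\bigcup_hV_h$ is therefore dense too. Since $A$ is an invertible compact perturbation of a coercive operator, the Galerkin method is uniquely solvable and quasi-optimal for small $h$ \cite[\S4.2]{SS}. The same two results now give \eqref{eq:upper}.

By linearity and Lemma \ref{lem:positive}, the remaining claims follow if the error $e(h)$ for $\phi=\phi_*$ satisfies
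\begin{equation}\label{eq:lower}
e(h)\gtrsim h^{(1+\eta)\eps}\qquad\text{for each $\eta>0$ and all sufficiently small $h$}.
\end{equation}
Write $\phi_h=f_h\mu$, and let $0<t<\eps$. The inverse estimate and \eqref{eq:upper} give $\|f_h-f_{2h}\|_{L^2(\mu)}\lesssim h^{t-t_d}$. Since $t<t_d$, telescoping gives $\|f_h\|_{L^2(\mu)}\lesssim h^{t-t_d}$.

We claim that there are a set $E\subset\Gamma$ and a number $\kappa\geq0$, with $t_d+\kappa>\eps$, such that for $r\leq h$ and $\bm\in L_h$,
\begin{equation}\label{eq:E}
r\|\zeta_r*\omega\|_{L^2(E^{(5r)})}\gtrsim r^\eps,\qquad\mu(\Gamma_\bm\cap E^{(6r)})\lesssim(r/h)^{2\kappa}\mu(\Gamma_\bm).
\end{equation}
If $\eps<t_d$, take $E=\Gamma$ and $\kappa=0$, and use \eqref{eq:local} and \eqref{eq:decay}. Otherwise, by Theorem \ref{thm:geom}(iii), $\Gamma$ is an $n$-attractor screen with $\eps=1/2$, and we take $E$ to be its edge. The first bound then follows from \eqref{eq:local} and \eqref{eq:Z}. The second holds for some $\kappa>0$ because the edge has Assouad dimension less than $n$ \cite[Proposition 2.5(v)]{CCH}.

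For any $f\in L^2(\mu)$, the Cauchy--Schwarz inequality gives $|\zeta_r*(f\mu)|^2\lesssim r^{d-N}\zeta_r*(|f|^2\mu)$. Hence
\begin{equation}\label{eq:CS}
r\|\zeta_r*(f\mu)\|_{L^2(E^{(5r)})}\lesssim r^{t_d}\|f\|_{L^2(E^{(6r)},\mu)}.
\end{equation}
Also $r\|\zeta_r*(\phi_*-\phi_h)\|_2\lesssim e(h)$ and $|\zeta_r*\phi_*|\geq\zeta_r*\omega$. As $f_h$ is constant on cells, \eqref{eq:E} and \eqref{eq:CS} yield
\[ r^\eps\lesssim e(h)+(r/h)^{t_d+\kappa}h^t. \]
Take $r=h^{1+\eta}$, and choose $t<\eps$ with $t+\eta(t_d+\kappa)>(1+\eta)\eps$. The last term is then $o(r^\eps)$, which proves \eqref{eq:lower}.
\end{proof}

\subsection{Screens and the maximal regularity hypothesis}

For an $n$-attractor screen we now regard the density as a distribution on $\R^n$. Up to sign, it is the solution of the boundary integral equation of \cite[\S4]{CCH}, and our Galerkin method is the BEM studied there. As in that paper, $\tH^s(\Gamma^\circ)$ is the closure of $C_0^\infty(\Gamma^\circ)$ in $H^s(\R^n)$.

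\begin{cor}\label{cor:screen}
Let $\Gamma$ be an $n$-attractor screen and let $k>0$. Then $\eps=(\tau(2)-n+1)/2$ is the largest number such that $\phi\in\tH^s(\Gamma^\circ)$ for all $s<-1/2+\eps$ and all incident fields. For almost every $\vartheta$, $\phi_\vartheta\notin\tH^{-1/2+\eps}(\Gamma^\circ)$. The BEM has order exactly $\eps$ in $H^{-1/2}(\R^n)$, in the sense of Theorem \ref{thm:galerkin}. If $n=2$ and the edge contains no line segment, then $\eps<1/2$.
\end{cor}
\begin{proof}
For $s<0$, the norm of $\phi\otimes\delta$ in $H^{s-1/2}(\R^{N})$ is a constant multiple of the norm of $\phi$ in $H^s(\R^n)$. Further, $\tH^s(\Gamma^\circ)$ consists of all elements of $H^s(\R^n)$ supported in $\Gamma$ \cite[Corollary 3.11]{CCH}. So everything follows from Theorems \ref{thm:shift}, \ref{thm:geom} and \ref{thm:galerkin}, except the endpoint statement when $\eps=1/2$.

If that statement failed, Lemma \ref{lem:positive} would give $\phi_*=f\mu$ with $f\in L^2(\mu)$. With $E$ the edge, which is $\mu$-null, the right side of \eqref{eq:CS} would be $o(r^{1/2})$. This contradicts \eqref{eq:E}.
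\end{proof}

The edges of the Koch snowflake, Gosper island, fudgeflake and twindragon are curves all of whose subarcs have dimension greater than one. So $\eps<1/2$ for these screens.

\begin{cor}\label{cor:conj}
Let $\Gamma$ and $k$ be as in \S\ref{sec:shift}, and let $d'$ be the Hausdorff dimension of $\partial\{g>0\}$. Suppose that $\phi_\vartheta\in H^{t-1}(\R^N)$ for all $t<t_{d'}$ and all $\vartheta$ in a set of positive measure. Then $d'=N-1$, $\eps=1/2$, and $\Gamma$ has a flat face.
\end{cor}
\begin{proof}
By Theorems \ref{thm:shift} and \ref{thm:geom}, $t_{d'}\leq\eps\leq1/2$, so $d'\leq N-1$. If $d'<N-1$, then $\partial\{g>0\}$ does not separate $\R^N$, and so equals $\Gamma$. Then $d=d'$, contradicting Theorem \ref{thm:geom}(iii). Hence $d'=N-1$ and $\eps=1/2$, and Theorem \ref{thm:geom}(i) applies.
\end{proof}

\begin{rem}[Comparison with the predictions of \cite{HBEM,IE}]
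The conjecture of \cite{HBEM} and \cite[Hypothesis 3.21]{IE} each imply the assumption of Corollary \ref{cor:conj}. The predicted regularity therefore fails for self-similar Cantor sets and dusts, the Koch curve and the Sierpinski tetrahedra. By Theorem \ref{thm:galerkin}, so do the predicted rates. Our proofs give no explicit lower bound on the deficit, which may be too small to see in the computations of \cite{HBEM}.
\end{rem}

We end with two examples for $n=1$, which show that the dimension of the edge does not determine $\eps$.

\begin{example}[Countable edge, small $\eps$]\label{ex:small}
For an integer $L\geq2$ let $r_m:=2^{-Lm}$ and $\Gamma:=\{0\}\cup\bigcup_{m\geq0}[r_m/2,r_m]$. This is a $1$-attractor screen, with maps $2^{-L}x$ and $\frac12+2^{-j}x$, $1\leq j\leq L$. Let $\bar g(r)$ be the mean of $g$ on $|x|=r$, which is non-decreasing in $r$. Since $g$ is even in $x_2$, and positive and harmonic for $x_2>0$, its mean over $B(0,r)$ is comparable to $g(0,r)$, by the Herglotz representation. Harnack's inequality then gives $\bar g(2r)\leq C\bar g(r)$ with an absolute constant.

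On $[r_{m+1},r_m/2]$ the function $\bar g$ is affine in $\log r$, so $\bar g(r_m/2)\leq L\bar g(2r_{m+1})$. Hence $\bar g(r_m)\leq C^2L\,\bar g(r_{m+1})$. Since $G_2(2r)\gtrsim r\bar g(r)$, we get $\eps\leq L^{-1}\log_2(C^2L)$, which tends to zero as $L\to\infty$.
\end{example}

\begin{example}[Fractal edge, $\eps=1/2$]\label{ex:half}
Let $M$ be large and even, let $t_j(x):=(x+j)/M$ for $0\leq j<M$, and let $J:=\{M/2-1,M/2\}$. Define a compact set by
\[ \Gamma=\bigcup_{j\in J}t_j(\Gamma)\ \cup\bigcup_{j\notin J,\ j\text{ even}}t_j([0,1]). \]
Then $\Gamma\cup(1-\Gamma)=[0,1]$. So $\Gamma$ is the union of $M$ copies of itself of ratio $1/M$, and is a $1$-attractor screen. Its edge contains the Cantor set $K$ generated by $\{t_j\}_{j\in J}$, of dimension $\log2/\log M$. The rest of $\Gamma$ is a union of intervals $T$, fewer than $M2^l$ of which have length $M^{-l-1}$.

Fix $x\in K$, put $m(r):=\sup_{B(x,r)}g$, and let $M^{-l-1}\leq r\leq M^{-l}/4$. In $[x-r,x+r]$, $\Gamma$ contains every other grid interval of length $M^{-l-1}$, with at most one exception. Applying \eqref{eq:holder} to the union of these intervals gives $g\leq C(M^{-l-1}/r)^\gamma m(r)$ on $[x-r/2,x+r/2]$. The maximum principle in half-discs then gives
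\[ m(\theta r)\leq C\big(\theta+(M^{-l-1}/r)^\gamma\big)m(r), \]
with $C$ and $\gamma$ independent of $M$. Fix $\theta$ with $2C\theta\leq\theta^{7/8}$, and iterate as long as $(M^{-l-1}/r)^\gamma\leq\theta$. This yields $m(M^{-l-1}/4)\leq C'M^{-7/8}m(M^{-l}/4)$, with $C'$ independent of $M$. For a fixed large $M$ we conclude that $m(r)\lesssim r^{3/4}$.

It follows that $\omega(B(x,r))\lesssim r^{3/4}$ for $x\in K$, so $\omega(K)=0$. Comparing $g$ with the Green function of $T$, as in Lemma \ref{lem:compare}, bounds the density of $\omega$ on $T$ by a constant times $|T|^{1/4}\dist(\cdot,\partial T)^{-1/2}$. For $p<2$ its $p$th power has integral $O(|T|^{1-p/4})$ over $T$, and these bounds are summable. So $\omega\in L^p(\R)$ for all $p<2$. By Sobolev embedding $\omega\in H^s(\R)$ for all $s<0$, and \eqref{eq:global} gives $\eps=1/2$.
\end{example}

\appendix
\section{Attractors of codimension greater than one}\label{sec:app}

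Here we complete the proof of Theorem \ref{thm:geom}(iii). Comparing rescalings of a harmonic function by unique continuation is an idea from the planar theory \cite{MV,Vol}.

\begin{prop}\label{prop:drop}
If $\Gamma$ is an attractor with $N-2<d<N-1$, then $\tau(2)<d$, i.e.\ $\eps<t_d$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:spectrum}, $\tau(2)\leq d$. Suppose that $\tau(2)=d$.

\textbf{Step 1.} We find a continuous function $u$ on $O$ such that
\begin{equation}\label{eq:over}
\Delta u=\mu\ \text{ in }O,\qquad u=0\ \text{ on }\Gamma\cap O.
\end{equation}
Assign to each point of $\Gamma$ its lexicographically least address. Let $\omega_\bm$ be the restriction of $\omega$ to the points whose address starts with $\bm$, and let $w_\bm$ be its mass. By bounded overlap,
\[ Y(r):=\sum_{\bm\in L_r}w_\bm^2\rho_\bm^{-d}\asymp r^{-d}S_2(r)=r^{o(1)}. \]
So for each integer $j\geq2$ there is an $r$ with $Y(r/j)\leq(1+1/j)Y(r)$. For $\bm\in L_r$ with $w_\bm>0$ put
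\[ \pi_\bm:=\frac{w_\bm^2\rho_\bm^{-d}}{Y(r)},\qquad v_\bm:=\sum_{\bn:\ \bm\bn\in L_{r/j}}\rho_\bn^{-d}\Big(\frac{w_{\bm\bn}}{w_\bm}-\rho_\bn^d\Big)^2,\qquad u_\bm:=\frac{\rho_\bm^{N-2}}{w_\bm}\,g\circ s_\bm. \]
The weights $\pi_\bm$ sum to one. Expanding the squares gives $\sum\pi_\bm v_\bm=Y(r/j)/Y(r)-1\leq1/j$, and \eqref{eq:local} gives $\sum\pi_\bm\sup_Ou_\bm^2\leq C$. Hence some $\bm=\bm(j)$ satisfies $jv_\bm+\sup_Ou_\bm^2\leq1+C$.

The function $u_\bm$ vanishes on $\Gamma$, and in $O$ its Laplacian is $(s_\bm^{-1})_*\omega_\bm/w_\bm$. This measure is a sum of pieces of mass $w_{\bm\bn}/w_\bm$, carried by the cells $\Gamma_\bn$, which have diameter $O(1/j)$. Since $\sum_\bn|w_{\bm\bn}/w_\bm-\rho_\bn^d|\leq v_\bm^{1/2}$, it converges weakly to $\mu$ as $j\to\infty$. A locally uniform subsequential limit of the $u_{\bm(j)}$ satisfies \eqref{eq:over}.

\textbf{Step 2.} Fix a ball $B\subset O$ centred on $\Gamma$. Call $s=s_\bm$ \emph{inner} if $s(\overline B)\subset B$. The fixed points of inner maps are dense in $\Gamma\cap B$. Since $d>N-2$, the affine hull $P$ of $\Gamma$ is $\R^N$ or a hyperplane. In the latter case we replace $u$ on $B$ by its even part with respect to $P$. We claim that, for every inner map $s$, with ratio $\rho$,
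\begin{equation}\label{eq:equiv}
u=\rho^{N-2-d}\,u\circ s\quad\text{in }B.
\end{equation}
Both sides have Laplacian $\mu$ and vanish on $\Gamma$. So their difference $f$ is harmonic in $B$ and vanishes on $\Gamma\cap B$. Every cell has width comparable to its diameter in each direction parallel to $P$. Consequently, if a $C^1$ function vanishes on $\Gamma\cap B$, so do its derivatives along $P$. By induction and analyticity, $f=0$ on $P\cap B$. If $P$ is a hyperplane then $f$ is even, so its normal derivative vanishes on $P$ too. In both cases $f=0$.

\textbf{Step 3.} By \eqref{eq:equiv}, each inner $s$ defines an extension $U_s$ of $u|_B$ to $\R^N$, equal to $\rho^{j(N-2-d)}u\circ s^j$ on $s^{-j}(B)$. The closed set $K_s:=\supp\Delta U_s$ has dimension $d$, and $s(K_s)=K_s$. For two inner maps $s,s'$ the complement of $K_s\cup K_{s'}$ is connected and dense, since $d<N-1$. Unique continuation gives $U_s=U_{s'}$. Thus a single closed set $K$, with $K\cap B=\Gamma\cap B$, is invariant under all inner maps.

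Let $W:=\{w:K+w=K\}$, a closed subgroup of $\R^N$. Put the origin at the fixed point of one inner map, so that this map is $s=\rho Q$ with $Q$ orthogonal. Let $j\to\infty$ along a sequence for which $Q^j\to I$. If $w\in W$ and $t\in\R$, then $\lfloor t\rho^{-j}\rfloor s^j(w)\in W$ tends to $tw$. So $W$ is a linear subspace.

Let $s'(y)=Ty+(I-T)x'$ be any inner map, with fixed point $x'$. The maps $s^js's^{-j}$ preserve $K$ and converge to $T$. Hence $T(K)=K$, so that $T(W)=W$ and $(I-T)x'\in W$. Therefore $x'=\sum_{i\geq0}T^i(I-T)x'\in W$. By density of the fixed points, $\Gamma\cap B\subset W$. Also $W\subset K$, because $0\in K$. Thus $\Gamma\cap B=W\cap B$, and $d=\dim W$ is an integer, a contradiction.
\end{proof}

\end{document}
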